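\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[height=22.7cm, width=17cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{On the $k$-point formula for $l$-hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Yang expressed the $k$-point generating series of $l$-hypermaps, in all genera, through an explicit $l\times l$ matrix. Their proof passes through a Frobenius manifold and the bigraded Toda hierarchy. We give a short self-contained proof, which starts from the definition of a hypermap and evaluates one determinant in two ways.
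\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Counting ribbon graphs in all genera is a classical problem of combinatorics and random matrix theory (cf.~\cite{BIZ}). It was solved for one vertex by Harer and Zagier~\cite{HZ}, for two vertices by Morozov and Shakirov~\cite{MS}, and for any number of vertices by Dubrovin and Yang~\cite{DY} and by Zhou~\cite{Zhou}. Huang and Yang~\cite{HY} extended the formula of~\cite{DY} to $l$-hypermaps. The purpose of this paper is to prove their formula by elementary algebra.

Fix $l\ge2$, and write $c(\pi)$ for the number of cycles of a permutation~$\pi$. As in~\cite{DM,HY}, a triple $(\sigma_0,\sigma_1,\sigma_2)$ in $S_d$ is an \emph{$l$-hypermap of type $(g,k,d)$} if
\begin{itemize}
\item[(i)] $\sigma_0\sigma_1\sigma_2={\rm id}$, and every cycle of $\sigma_1$ has length~$l$;
\item[(ii)] $c(\sigma_2)=k$ and $c(\sigma_0)=2-2g-k+(l-1)d/l$.
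\end{itemize}
It is \emph{connected} if the three permutations generate a transitive group, and \emph{labelled} if the cycles of $\sigma_2$ are numbered $1,\dots,k$. By the Riemann--Hurwitz formula, a transitive triple satisfying~(i) satisfies~(ii) for a unique $k$ and a unique integer $g\ge0$.

Consider the connected labelled $l$-hypermaps of genus $g$ in which the $i$th cycle of $\sigma_2$ has length~$b_i$, up to simultaneous conjugation preserving the labels. Let $M^{[l]}_{g,k}(b_1,\dots,b_k)$ be the sum of $1/|{\rm Aut}|$ over these classes. With $|b|=b_1+\dots+b_k$, put
\begin{align}
M^{[l]}_k(b_1,\dots,b_k;n)&:=\sum_{g\ge0}M^{[l]}_{g,k}(b_1,\dots,b_k)\,n^{2-2g-k+(l-1)|b|/l},\\
\C_k(\lambda_1,\dots,\lambda_k;n;l)&:=\sum_{b_1,\dots,b_k\ge1}M^{[l]}_k(b_1,\dots,b_k;n)\prod_{i=1}^k\frac{b_i}{\lambda_i^{b_i+1}}.
\end{align}
The first expression is a polynomial in~$n$, and the second is the \emph{$k$-point function}. We write $(a)_r=a(a+1)\cdots(a+r-1)$ for $r\ge0$, and $(a)_{-1}=1/(a-1)$. A sum over $S_k/C_k$ is a sum over the cyclic orders of $1,\dots,k$, with $\sigma(k+1)=\sigma(1)$.

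\begin{theorem}[{\cite[Theorem~1]{HY}}]\label{main}
Let $l\ge2$, and let $n$ be an indeterminate. Then
\begin{equation}\label{1point}
\C_1(\lambda;n;l)=\sum_{m\ge1}\frac{(-1)^m(lm)!}{l^m m!\,\lambda^{lm+1}}\sum_{s=0}^m(-1)^s\binom ms\binom{n+ls}{lm+1},
\end{equation}
and for $k\ge2$,
\begin{equation}\label{kpoint}
\C_k(\lambda_1,\dots,\lambda_k;n;l)=-\sum_{\sigma\in S_k/C_k}
\frac{\Tr M(\lambda_{\sigma(1)})\cdots M(\lambda_{\sigma(k)})}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}
-\delta_{k,2}\frac{l-1}{(\lambda_1-\lambda_2)^2}.
\end{equation}
The $l\times l$ matrix $M(\lambda)=M(\lambda,n;l)$ is given by
\begin{equation}\label{defM}
M(\lambda)_{i,j}=\delta_{i,j}+
\begin{cases}
y(\lambda,n,i,j;l), & 1\le j\le l-1,\\
-n\,y(\lambda,n,i,0;l), & j=l,
\end{cases}
\end{equation}
\begin{equation}\label{defy}
y(\lambda,n,i,j;l)=\sum_{m\ge0}\frac{\lambda^{i-j-l-lm}}{l^m m!}\sum_{s=0}^m(-1)^s\binom ms(n+1-j-ls)_{lm+l-1-i+j}.
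\end{equation}
\end{theorem}

\begin{remark}
Formula~\eqref{1point} is equivalent to special cases of results of Zagier~\cite{Zagier} and Stanley~\cite{Stanley}, as explained in~\cite{HY}. The other two theorems of~\cite{HY}, on certain algebraic curves and on free energies, are not considered here.
\end{remark}

The proof in~\cite{HY} starts from a theorem of Carlet--van de Leur--Posthuma--Shadrin~\cite{CLPS}, which relates $l$-hypermaps to the total descendant potential of a Frobenius manifold. It then applies the matrix-resolvent method to the bigraded Toda hierarchy, which requires constructing and inverting an $l\times l$ matrix of wave functions. Another route is offered by Alexandrov--Chapuy--Eynard--Harnad~\cite[Proposition~6.6]{ACEH}. They obtain a cyclic trace formula for weighted Hurwitz numbers, which include hypermaps, from the theory of hypergeometric tau-functions. For Hermitian one-matrix models, and hence for $l=2$, formulas of this shape also appear in~\cite{BE,GGR}, and a direct proof was recently given by Yang--Zhao--Zhou~\cite{YZZ}.

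Our proof uses no hierarchy, tau-function, group character or fermion. We write the hypermap numbers as derivatives of polynomials in a matrix, restrict to diagonal matrices, and evaluate the determinant~\eqref{defB} in two ways. The logarithm of the resulting identity gives \eqref{1point} and~\eqref{kpoint} together, with no induction on~$k$.

The ingredients are classical, and we prove each of them. Lemma~\ref{count} is a form of Wick's rule (cf.~\cite{BIZ}, and~\cite{DuM} for the related use of Gaussian complex matrices). Lemma~\ref{radial} and the commutator argument in its proof are due to Harish-Chandra~\cite{HC}. Lemma~\ref{CD} is a Christoffel--Darboux formula (cf.~\cite{ACEH}). Proposition~\ref{key} is a confluent version of the determinantal formulas for ratios of characteristic polynomials~\cite{FS,BDS}, and its proof adapts the Cauchy--Vandermonde method of~\cite{KG,Delvaux}. Our contribution is the short path through them. In particular, the determinant~\eqref{defB} is written directly at coinciding spectral parameters, so that no limit has to be taken.

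Section~\ref{prep} contains the three lemmas, Section~\ref{pf} the proof of Theorem~\ref{main}, and Section~\ref{comp} an example.

\section{Correlators and wave functions}\label{prep}

Until the last paragraph of Section~\ref{pf}, $n$ is a positive integer. Let $X=(X_{pq})_{0\le p,q\le n-1}$ be a matrix of indeterminates, and let $\p=(\p_{pq})$ with $\p_{pq}=\p/\p X_{qp}$. Define the \emph{correlator} of a polynomial $f(X)$ by
\begin{equation}
\langle f\rangle:=\bigl(e^{\Tr\p^l/l}f\bigr)\big|_{X=0}.
\end{equation}
Let $\e_1,\dots,\e_k$ be commuting variables with $\e_i^2=0$, and put
\[
W(\lambda):=\Tr(\lambda-X)^{-1}=\frac n\lambda+\sum_{b\ge1}\frac{\Tr X^b}{\lambda^{b+1}}.
\]
Linear functionals on polynomials act coefficientwise on Laurent series in $\lambda_1^{-1},\dots,\lambda_k^{-1}$, and they treat $\e_i$ and $1/(\lambda_i-\lambda_j)$ as constants.

\begin{lemma}\label{count}
For $k\ge1$,
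\begin{equation}\label{cumulant}
\C_k(\lambda_1,\dots,\lambda_k;n;l)+\delta_{k,1}\frac n{\lambda_1}
=[\e_1\cdots\e_k]\,\log\Bigl\langle\,\prod_{i=1}^k\bigl(1+\e_iW(\lambda_i)\bigr)\Bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma_2\in S_d$ with labelled cycles of lengths $b_1,\dots,b_k$. We first show that
\begin{equation}\label{wick}
\bigl\langle\Tr X^{b_1}\cdots\Tr X^{b_k}\bigr\rangle=\sum_{\sigma_1}n^{c(\sigma_1\sigma_2)},
\end{equation}
where $\sigma_1$ runs over the permutations whose cycles all have length~$l$. Both sides vanish unless $d=lm$ for an integer~$m$. In that case let $\tau$ be one such permutation. We have
\[
\Tr X^{b_1}\cdots\Tr X^{b_k}=\sum_\alpha\prod_{r=1}^dX_{\alpha(r),\,\alpha\sigma_2(r)},\qquad
(\Tr\p^l)^m=\sum_\beta\prod_{r=1}^d\p_{\beta(r),\,\beta\tau(r)},
\]
with $\alpha,\beta$ running over the maps $\{1,\dots,d\}\to\{0,\dots,n-1\}$. Apply the second expression to the first. The Leibniz rule gives a sum over $\rho\in S_d$, in which the $\rho(r)$th derivative acts on the $r$th factor. A term equals $1$ if $\beta\rho=\alpha\sigma_2$ and $\beta\tau\rho=\alpha$, and equals $0$ otherwise. The first condition determines~$\beta$. The second then says that $\alpha$ is constant on the cycles of $\sigma_2\sigma_1$, where $\sigma_1=\rho^{-1}\tau\rho$. So $\rho$ contributes $n^{c(\sigma_1\sigma_2)}$. Each $\sigma_1$ arises from $l^mm!$ permutations~$\rho$, which proves~\eqref{wick}.

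All labelled permutations with cycle lengths $b_1,\dots,b_k$ are conjugate to $\sigma_2$, whose label-preserving centralizer has order $b_1\cdots b_k$. Hence the transitive pairs $(\sigma_1,\sigma_2)$ contribute $b_1\cdots b_k\,M^{[l]}_k(b_1,\dots,b_k;n)$ to~\eqref{wick}. Splitting an arbitrary pair into its orbits, we get
\[
\Bigl\langle\,\prod_{i=1}^k\Bigl(1+\e_i\Bigl(W(\lambda_i)-\frac n{\lambda_i}\Bigr)\Bigr)\Bigr\rangle
=\exp\sum_{\emptyset\ne J\subseteq\{1,\dots,k\}}\C_{|J|}\bigl((\lambda_j)_{j\in J};n;l\bigr)\prod_{j\in J}\e_j .
\]
Multiply by $\prod_i(1+\e_in/\lambda_i)=\exp\sum_i\e_in/\lambda_i$ and take the logarithm.
\end{proof}

Next we restrict to diagonal matrices. Put
\[
\bar f(x):=f\bigl(\diag(x_0,\dots,x_{n-1})\bigr),\qquad
\Delta(x):=\det\bigl(x_p^q/q!\bigr)_{0\le p,q\le n-1},
\]
so that $\Delta$ is a constant multiple of $\prod_{p<q}(x_q-x_p)$. For $p\ge0$, define a functional on polynomials in one variable by
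\[
\omega_p(h):=\bigl(\p_z^p\,e^{\p_z^l/l}h(z)\bigr)\big|_{z=0}.
\]
Let $\omega$ be the functional on polynomials in $x_0,\dots,x_{n-1}$ that applies $\omega_p$ in the variable $x_p$ for every~$p$.

\begin{lemma}\label{radial}
If the polynomial $f(X)$ is invariant under conjugation, then $\langle f\rangle=\omega(\Delta\bar f)$.
\end{lemma}

\begin{proof}
The operators $\Tr\p^r$ preserve invariant polynomials. We claim that
\begin{equation}\label{intertwine}
\Delta\cdot\overline{(\Tr\p^r)f}=\sum_p\p_{x_p}^r(\Delta\bar f),\qquad r\ge2.
\end{equation}

Let $r=2$, and take the $x_p$ distinct. Insert small entries $s$ and $t$ in positions $(p,q)$ and $(q,p)$ of $\diag(x)$, where $p\ne q$. Up to $O(s^2t^2)$, this shifts the eigenvalue $x_p$ by $st/(x_p-x_q)$ and the eigenvalue $x_q$ by the opposite amount. The other eigenvalues do not move. Since the value of $f$ is the value of $\bar f$ at the eigenvalues,
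\[
\overline{(\Tr\p^2)f}=\sum_p\p_{x_p}^2\bar f+\sum_{p\ne q}\frac{\p_{x_p}\bar f-\p_{x_q}\bar f}{x_p-x_q}
=\sum_p\Bigl(\p_{x_p}^2\bar f+2\,\frac{\p_{x_p}\Delta}{\Delta}\,\p_{x_p}\bar f\Bigr).
\]
The polynomial $\sum_p\p_{x_p}^2\Delta$ vanishes, being antisymmetric of degree less than $\deg\Delta$. This proves~\eqref{intertwine} for $r=2$.

On the algebra of differential operators, ${\rm ad}(\frac12\Tr\p^2)$ is a derivation that sends $X_{pq}$ to $\p_{pq}$ and $\p_{pq}$ to~$0$. Therefore
\[
{\rm ad}\bigl(\tfrac12\Tr\p^2\bigr)^r\Tr X^r=r!\,\Tr\p^r,\qquad\text{and likewise}\qquad
{\rm ad}\Bigl(\tfrac12\sum_p\p_{x_p}^2\Bigr)^r\sum_px_p^r=r!\sum_p\p_{x_p}^r.
\]
The map $f\mapsto\Delta\bar f$ intertwines $\Tr\p^2$ with $\sum_p\p_{x_p}^2$, and multiplication by $\Tr X^r$ with multiplication by $\sum_px_p^r$. So it intertwines these iterated commutators, and \eqref{intertwine} holds for all~$r$.

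Now let $F=e^{\Tr\p^l/l}f$. By~\eqref{intertwine}, $\Delta\bar F=\prod_pe^{\p_{x_p}^l/l}(\Delta\bar f)$. Apply $\prod_p\p_{x_p}^p$ and set $x=0$. The right-hand side gives $\omega(\Delta\bar f)$. The left-hand side gives $F(0)=\langle f\rangle$, because $\Delta$ is homogeneous of degree $\sum_pp$ and $\prod_p\p_{x_p}^p\Delta=1$.
\end{proof}

We use the convention $1/r!=0$ for $r<0$. For $p\ge0$, define the \emph{wave functions}
\begin{equation}\label{waves}
\phi_p(\lambda):=e^{-\p_\lambda^l/l}\frac{\lambda^p}{p!}=\sum_{s\ge0}\frac{(-1)^s\lambda^{p-ls}}{l^ss!\,(p-ls)!},\qquad
\psi_p(\lambda):=\omega_p\Bigl(\frac1{\lambda-z}\Bigr)=\sum_{t\ge0}\frac{(p+lt)!}{l^tt!\,\lambda^{p+lt+1}},
\end{equation}
and set $\phi_p=0$ for $p<0$. Up to normalization these are the functions $\psi_B^*$ and $\psi_B$ of~\cite{HY} (cf.~\cite{DM}). By construction $\omega_p(\phi_q)=\delta_{p,q}$. Multiplying the two series gives, for $p\ge0$ and any integer~$q$,
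\begin{equation}\label{product}
\psi_p(\lambda)\phi_q(\lambda)=\sum_{m\ge0}\frac{\lambda^{q-p-1-lm}}{l^mm!}\sum_{s=0}^m(-1)^s\binom ms\frac{(p+lm-ls)!}{(q-ls)!}.
\end{equation}
Introduce a kernel, a column vector and a row vector:
\[
K(\lambda,\mu):=\sum_{p=0}^{n-1}\phi_p(\lambda)\psi_p(\mu),\qquad
u:=(\psi_{n+l-2},\dots,\psi_{n-1})^{T},\qquad
v:=(-\phi_{n-1},\dots,-\phi_{n-l+1},\,n\phi_n).
\]

\begin{lemma}\label{CD}
We have
\begin{equation}\label{cdformula}
M(\lambda)=I-u(\lambda)v(\lambda),\qquad 1+(\lambda-\mu)K(\lambda,\mu)=v(\lambda)u(\mu).
\end{equation}
In particular, $\Tr M(\lambda)=l-1$.
\end{lemma}

\begin{proof}
The ratio of factorials in~\eqref{product} equals $(q+1-ls)_{lm+p-q}$. Hence $y(\lambda,n,i,j;l)=\psi_{n+l-1-i}(\lambda)\phi_{n-j}(\lambda)$, which is the first identity.

Comparing coefficients in~\eqref{waves}, we find for $p\ge0$ that
\[
\lambda\phi_p(\lambda)=(p+1)\phi_{p+1}(\lambda)+\phi_{p-l+1}(\lambda),\qquad
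\mu\psi_p(\mu)=p\,\psi_{p-1}(\mu)+\psi_{p+l-1}(\mu)+\delta_{p,0},
\]
where $p\,\psi_{p-1}$ means $0$ for $p=0$. Thus, with each $\phi$ taken at $\lambda$ and each $\psi$ at $\mu$,
\[
1+(\lambda-\mu)K(\lambda,\mu)=\sum_{p=0}^{n-1}\bigl((p+1)\phi_{p+1}\psi_p-p\,\phi_p\psi_{p-1}\bigr)
+\sum_{p=0}^{n-1}\bigl(\phi_{p-l+1}\psi_p-\phi_p\psi_{p+l-1}\bigr).
\]
The two sums telescope to $n\phi_n\psi_{n-1}$ and $-\sum_{j=1}^{l-1}\phi_{n-j}\psi_{n+l-1-j}$, which is the second identity. Setting $\mu=\lambda$ gives $\Tr(uv)=vu=1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

Define $k\times k$ matrices $E$, $A$ and $\mathbf K$ by
\[
E=\diag(\e_1,\dots,\e_k),\qquad A_{ii}=0,\quad A_{ij}=\frac1{\lambda_i-\lambda_j}\ \ (i\ne j),\qquad
\mathbf K_{ij}=K(\lambda_i,\lambda_j).
\]

\begin{prop}\label{key}
For $k\ge1$,
\begin{equation}\label{keyid}
\Bigl\langle\,\prod_{i=1}^k\bigl(1+\e_iW(\lambda_i)\bigr)\Bigr\rangle\,\det(I+EA)=\det\bigl(I+E(A+\mathbf K)\bigr).
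\end{equation}
\end{prop}

\begin{proof}
Consider the determinant of size $n+k$
\begin{equation}\label{defB}
B:=\det\begin{pmatrix}
\bigl(\phi_q(x_p)\bigr)_{p,q} & \Bigl(\dfrac1{x_p-\lambda_j}\Bigr)_{p,j}\\[3mm]
\bigl(\e_i\phi_q(\lambda_i)\bigr)_{i,q} & I+EA
\end{pmatrix},\qquad 0\le p,q\le n-1,\quad 1\le i,j\le k.
\end{equation}
We show that both sides of~\eqref{keyid} equal $\omega(B)$.

The variable $x_p$ occurs only in row~$p$, so $\omega$ can be applied row by row. This turns the two upper blocks into the identity matrix and $(-\psi_p(\lambda_j))_{p,j}$. Clearing the lower left block by row operations leaves $I+EA+E\mathbf K$ in the lower right block. So $\omega(B)$ is the right-hand side of~\eqref{keyid}.

For the left-hand side, put $\chi(z)=\prod_p(z-x_p)$ and
\[
R_j(z):=\frac{1-\chi(z)/\chi(\lambda_j)}{z-\lambda_j}.
\]
This is a polynomial in $z$ of degree less than~$n$, so it is a linear combination of $\phi_0(z),\dots,\phi_{n-1}(z)$. In~\eqref{defB}, subtract the same combination of the first $n$ columns from the $j$th of the last $k$ columns. The upper right block becomes zero, since $R_j(x_p)=1/(x_p-\lambda_j)$. In the lower right block, $A_{ij}$ is replaced by
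\[
A_{ij}-R_j(\lambda_i)=
\begin{cases}
A_{ij}\,\chi(\lambda_i)/\chi(\lambda_j), & i\ne j,\\
\chi'(\lambda_i)/\chi(\lambda_i)=\overline W(\lambda_i), & i=j.
\end{cases}
\]
The lower right block is therefore conjugate, by $\diag(\chi(\lambda_i))$, to $I+E(D+A)$, where $D=\diag(\overline W(\lambda_i))$. This matrix equals $(I+ED)(I+EA)$, because $EDE=0$. The upper left block has determinant $\Delta$, because $\phi_q(z)$ has leading term $z^q/q!$. Hence
\[
B=\Delta\,\prod_{i=1}^k\bigl(1+\e_i\overline W(\lambda_i)\bigr)\,\det(I+EA),
\]
and by Lemma~\ref{radial}, $\omega(B)$ is the left-hand side of~\eqref{keyid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a $k\times k$ matrix $N$ with entries independent of the $\e_i$, the identity $\log\det=\Tr\log$ gives
\begin{equation}\label{logdet}
[\e_1\cdots\e_k]\log\det(I+EN)=(-1)^{k-1}\sum_{\sigma\in S_k/C_k}\prod_{i=1}^kN_{\sigma(i),\sigma(i+1)}.
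\end{equation}
Take the logarithm of~\eqref{keyid} and use Lemma~\ref{count}. We see that $\C_k+\delta_{k,1}n/\lambda_1$ is the value of~\eqref{logdet} at $N=A+\mathbf K$ minus its value at $N=A$.

For $k=1$ this says that $\C_1+n/\lambda=K(\lambda,\lambda)$. Formula~\eqref{product} with $q=p$, and with $s$ replaced by $m-s$, gives
\[
K(\lambda,\lambda)=\sum_{m\ge0}\frac{(-1)^m(lm)!}{l^mm!\,\lambda^{lm+1}}\sum_{s=0}^m(-1)^s\binom ms\sum_{p=0}^{n-1}\binom{p+ls}{lm}.
\]
The innermost sum is $\binom{n+ls}{lm+1}$, since $ls\le lm$. The term $m=0$ is $n/\lambda$. This proves~\eqref{1point}.

For $k\ge2$ only off-diagonal entries occur in~\eqref{logdet}. By Lemma~\ref{CD},
\[
(A+\mathbf K)_{ij}=\frac{v(\lambda_i)u(\lambda_j)}{\lambda_i-\lambda_j}\quad(i\ne j),\qquad
M_i-I=-u(\lambda_i)v(\lambda_i),
\]
where $M_i=M(\lambda_i)$. For square matrices $N_1,\dots,N_k$ of a common size, write
\[
T(N_1,\dots,N_k):=\sum_{\sigma\in S_k/C_k}\frac{\Tr N_{\sigma(1)}\cdots N_{\sigma(k)}}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}.
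\]
A cyclic product of the scalars $v(\lambda_i)u(\lambda_j)$ is the trace of the corresponding product of the matrices $u(\lambda_i)v(\lambda_i)$. Therefore
\begin{equation}\label{almost}
\C_k=-T(M_1-I,\dots,M_k-I)+(-1)^k\,T(1,\dots,1),
\end{equation}
where the last term is formed with $1\times1$ matrices. For $k=2$, using $\Tr M_i=l-1$, we obtain~\eqref{kpoint} in the form
\[
\C_2=\frac{\Tr(M_1-I)(M_2-I)-1}{(\lambda_1-\lambda_2)^2}=\frac{\Tr M_1M_2-(l-1)}{(\lambda_1-\lambda_2)^2}.
\]

For $k\ge3$, the multilinear form $T$ vanishes whenever some $N_j$ is the identity matrix (cf.~the computation in~\cite[Section~2.2]{DY}). Indeed, fix a cyclic order of the indices other than~$j$. Inserting $j$ between an index $i$ and its successor $i'$ does not change the trace, and it multiplies the summand by
\[
\frac{\lambda_i-\lambda_{i'}}{(\lambda_i-\lambda_j)(\lambda_j-\lambda_{i'})}=\frac1{\lambda_i-\lambda_j}-\frac1{\lambda_{i'}-\lambda_j}.
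\]
These factors sum to zero around the cycle. So \eqref{almost} reduces to $\C_k=-T(M_1,\dots,M_k)$, which is~\eqref{kpoint}.

We have proved \eqref{1point} and~\eqref{kpoint} for every positive integer~$n$. The entries of $M(\lambda)$ lie in $\mathbb Q[n][[\lambda^{-1}]]$: the only Pochhammer symbol with negative index is $(n+1)_{-1}=1/n$, for $(i,j,m)=(l,0,0)$, and it is multiplied by~$n$ in~\eqref{defM}. After clearing the denominators $\lambda_i-\lambda_j$, each coefficient on either side of \eqref{1point} and~\eqref{kpoint} is thus a polynomial in~$n$. Hence both formulas hold identically in~$n$.
\end{proof}

\section{Computations}\label{comp}

We illustrate the normalizations for $l=3$. Formula~\eqref{1point} begins with
\[
\C_1(\lambda;n;3)=2\biggl(\binom{n+3}4-\binom n4\biggr)\lambda^{-4}+\cdots=(n^3+n)\lambda^{-4}+\cdots.
\]
This agrees with~\eqref{wick}: multiplying a fixed $3$-cycle by the two $3$-cycles of $S_3$ gives the identity and a $3$-cycle. From \eqref{defM} and~\eqref{defy},
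\[
I-M(\lambda)=\begin{pmatrix}
-n(n+1)\lambda^{-3}&0&n(n+1)\lambda^{-2}\\
-n\lambda^{-2}&-n(n-1)\lambda^{-3}&n\lambda^{-1}\\
-\lambda^{-1}&-(n-1)\lambda^{-2}&1+2n^2\lambda^{-3}
\end{pmatrix}+O(\lambda^{-4}).
\]
The leading homogeneous part of $\C_2(\lambda,\mu;n;3)$ is therefore
\[
\frac{2n^2\,(\lambda^{-3}-\lambda^{-2}\mu^{-1}-\lambda^{-1}\mu^{-2}+\mu^{-3})}{(\lambda-\mu)^2}
=2n^2\,(\lambda^{-2}\mu^{-3}+\lambda^{-3}\mu^{-2}).
\]
So $M^{[3]}_2(1,2;n)=n^2$. This again matches a direct count, since the product of either $3$-cycle of $S_3$ with a fixed transposition has two cycles.

\end{document}
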